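\documentclass{article}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
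\newcommand{\CT}{\mathcal{T}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\Fnr}{F^{\mathrm{nr}}}
\newcommand{\Ct}{C'_{\tau}}
\newcommand{\ab}{\mathrm{ab}^0}
\newcommand{\Ro}{\mathsf{r}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title{\textbf{The defect of weak approximation for all reductive groups over $p$-adic function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute by duality the defect of weak approximation for an arbitrary connected reductive group over the function field of a $p$-adic curve, with no restriction on the prime $p$ or on the type of the group. The main step shows that over such a field the Rost invariant detects the triviality of all torsors induced from the centre of a simply connected group.
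\end{abstract}

\section*{Introduction}
This article completes the description of weak approximation begun in \cite{HSS} for tori and in \cite{Ti} for a class of reductive groups containing the quasi-split ones. Fix a finite extension $k$ of $\mathbb{Q}_p$ and a smooth projective geometrically integral $k$-curve $X$, with function field $K$. Each closed point $v\in X^{(1)}$ gives a completion $K_v$. For a connected reductive $K$-group $G$, the problem is to describe the closure $\ol{G(K)}$ of $G(K)$ in $\prod_v G(K_v)$. Let $C=[T^{\mathrm{sc}}\to T]$ be the complex of tori attached to $G$ and let $C'$ be its dual. Tian \cite[Theorem 2.4]{Ti} obtained an exact sequence
\begin{equation}\label{eq:Tian}
1\to \ol{G(K)}\to \prod_{v\in X^{(1)}}G(K_v)\to \Sha^1_\omega(C')^D\to \Sha^1(C)\to 1,
\end{equation}
in which $\Sha^1(C)\simeq\Sha^1(C')^D$, under the hypothesis $(*)$ that $\Gsc$ has weak approximation and a quasi-trivial maximal torus. This hypothesis is kept in the extension to curves over higher local fields by Li, Liu and Pan \cite{LLP}.

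\vspace{1em}
A quasi-trivial maximal torus makes the abelianization map surjective. Our first step is to determine the image of this map in general. Write $\Gsc=\prod_i R_{K_i|K}G_i$ with $G_i$ absolutely almost simple.

\begin{thm*}
Let $G$ be any connected reductive $K$-group, and let $F$ be $K$ or one of the fields $K_v$. Cup-product with the Tits classes of the $G_i$ gives an exact sequence
\[G(F)\to \HH^0(F,C)\to \bigoplus_i H^3(K_i\otimes_KF,\QZ(2)).\]
\end{thm*}

Equivalently, a $G_i$-torsor induced from the centre is trivial as soon as its Rost invariant is. For arbitrary torsors this is a question of Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS}, which we do not settle. It was answered for $\mathbf{SL}_1(A)$ when the index of $A$ is prime to $p$ by Parimala, Preeti and Suresh \cite{PPS}, and for other classical groups, under restrictions on $p$ or on the index, by Hu \cite{Hu}, Preeti \cite{Pre} and Parimala--Suresh \cite{PS22}. The theorem above includes $p=2$, wildly ramified Tits algebras, and the types ${}^{3,6}D_4$, $E_6$ and $E_7$.

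\vspace{1em}
Now let $I$ be the permutation module on the simple factors of $\Gsc_{\ol K}$, and let $n\geq1$ kill the centre of $\Gsc$. The Tits classes define a two-term complex $\Ct$, which sits in a distinguished triangle
\[C'\to \Ct\to I/n\to C'[1].\]
It is this complex that governs weak approximation.

\begin{thm*}
For every prime $p$ and every connected reductive $K$-group $G$, there is an exact sequence
\[1\to \ol{G(K)}\to \prod_{v\in X^{(1)}}G(K_v)\to \Sha^1_\omega(\Ct)^D\to \Sha^1(\Ct)^D\to 1.\]
\end{thm*}

Under $(*)$ the triangle splits and one recovers \eqref{eq:Tian}. In general the correction is necessary: \eqref{eq:Tian} fails for an adjoint group of type ${}^2A_3$ over $k(t)$ (Example \ref{eg:counter}).

The first theorem is proved over all henselizations of $K$ and then globalized by patching. Three points allow us to dispense with any tameness assumption.
\begin{itemize}
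\item At a non-divisorial valuation the corestriction is injective on $H^3$, and this nearly suffices.
\item At a divisorial valuation, a wild Brauer class pairs with the principal units onto all the $p$-torsion of $H^3$, by Kato's theory. Wild ramification therefore removes obstructions. Bruhat--Tits theory is needed there only for groups split by an unramified extension.
\item In type $D_4$ we patch $R$-trivial elements so as to reach a situation where the Gille--Merkurjev norm principle permits descent along a cubic extension.
\end{itemize}
The patching is that of Harbater, Hartmann and Krashen \cite{HHK}, combined with $R$-equivalence as by Gille and Parimala \cite{GP}. The device of simplifying a field by extensions from which a given element is a norm is used in \cite{PPS} and, systematically, by Izquierdo and Lucchini Arteche \cite{ILA}.

\section*{Notation and conventions}
Fields have characteristic zero, with the exception of residue fields. Reductive groups are connected. We write ${}_nA$ for the $n$-torsion of an abelian group $A$, and $A^D$ for its Pontryagin dual.

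\textbf{Galois cohomology}.
We put $H^3(F)=H^3(F,\QZ(2))$, and $M'=\Hom(M,\QZ(2))$ for a finite Galois module or a bounded complex of such. For $\alpha\in\br F$, let $\Nrd(\alpha)\subset F^\times$ be the group of reduced norms. It contains the norms from all finite splitting fields, and each of its elements is a norm from a maximal subfield of the division algebra. It is contained in
\[\alpha^\perp=\{f\in F^\times : f\cup\alpha=0\text{ in }H^3(F)\},\]
with equality if $\alpha$ has prime index \cite[Theorem 12.2]{MS82}. We use freely the norm residue isomorphism theorem, which gives $H^3(F,\mu_n^{\otimes2})={}_nH^3(F)$, and the Milnor conjecture on quadratic forms. If $\cd F\le3$ and $L|F$ is finite, then by \cite[3.3.11]{NSW}
\begin{equation}\label{eq:top}
\cores:{}_nH^3(L)\to{}_nH^3(F)\text{ is onto, with kernel }\textstyle\sum_\gamma(\gamma-1)\,{}_nH^3(L)\text{ if $L|F$ is Galois.}
\end{equation}

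\textbf{Reductive groups}.
For a reductive $F$-group $G$, we denote by $RG(F)$ the normal subgroup of points $R$-equivalent to $1$. The quotient $G(F)/R$ has finite exponent, by the Jordan decomposition and the case of tori. The \emph{norm principle} \cite[Th\'eor\`eme II.3.2]{Gi97}, \cite{Me1} states that for a homomorphism from $G$ to a torus and a finite extension $L|F$, the norm carries the image of $RG(L)$ into that of $RG(F)$. The same holds for the coboundary map of a central isogeny. A reductive group is \emph{quasi-trivial} if its algebraic fundamental group $\pi_1$ is a permutation module.

\textbf{The Rost invariant on the centre}.
\emph{Simple} will mean absolutely almost simple and simply connected. Let $G$ be simple with centre $Z$. We write $\Ro$ for the Rost invariant on $H^1(F,G)$ and on $H^1(F,Z)$. It vanishes on the image of the coboundary $\delta:\Gad(F)\to H^1(F,Z)$. We put $\CR(F)=\delta(R\Gad(F))$; these groups are stable under corestriction.

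Let $\Lambda=\pi_1(\Gad)=Z(-1)$. A non-zero $\vp\in\Lambda$ is the class of a minuscule coweight, so it corresponds to a vertex of the Dynkin diagram. If $\vp$ is fixed by Galois, it defines a map $\vp:F^\times\to H^1(F,Z)$ and a variety $Y_\vp$ of maximal parabolic subgroups. By Garibaldi--Merkurjev \cite{GM}, there is a unique $\tau\in H^2(F,Z')$ such that $\Ro(\xi)=\xi\cup\tau$ for central classes $\xi$ over all extensions of $F$. Up to sign it is the image of the Tits class by a canonical map $Z\to Z'$, and
\begin{equation}\label{eq:GM}
\Ro(\vp(f))=f\cup\beta_\vp,
\end{equation}
where $\beta_\vp$ is, up to sign, the Tits algebra of the fundamental weight at the vertex $\vp$. If $Y_\vp(F)\ne\varnothing$, then $\vp$ lifts to a cocharacter of $\Gad$, so that $\vp(F^\times)\subset\CR(F)$ and $\beta_\vp=0$.

\textbf{Valuations}.
Let $\Omega$ be the set of valuations $w$ of $K$ whose ring dominates $\CO_k$, and let $K_w^h$ be the henselization. By Abhyankar's inequality there are three possibilities: $w$ is discrete with a global residue field (we say \emph{divisorial}); or the value group is isomorphic to $\Z^2$ and the residue field is finite; or the value group has rational rank one and the residue field is algebraic over $\mathbb{F}_p$. We use the following terms.
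\begin{itemize}[nosep]
\item A \emph{divisorial field} is a finite extension of some $K^h_w$ with $w$ divisorial.
\item A \emph{branch field} is a complete discretely valued field whose residue field is a local field of characteristic $p$.
\item A \emph{small field} is a finite extension of some $K^h_w$ with $w$ not divisorial, or a branch field with its valuation of rank two.
\item An \emph{admissible field} is a finite extension of $K$ or of some $K^h_w$.
\end{itemize}
If $F$ is divisorial and $x$ is a place of its residue field $\kappa$, then $F_x$ denotes the unramified extension of $F$ whose residue field is the henselization $\kappa_x$. It is small and admissible. Admissible fields have cohomological dimension at most $3$, and $u$-invariant at most $8$ by \cite{Le,PS14}.

\textbf{Tate--Shafarevich groups}.
For a complex $M$ of Galois modules over $K$ and a finite set $S\subset X^{(1)}$, the group $\Sha^i_S(M)$ consists of the classes in $\HH^i(K,M)$ which vanish at all $v\in X^{(1)}\setminus S$. We put $\Sha^i=\Sha^i_\varnothing$ and $\Sha^i_\omega=\bigcup_S\Sha^i_S$.

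\section{Reduced norms over henselian fields}

\subsection{Small fields}

\begin{lem}\label{lem:H3}
Let $F$ be small and let $\ell$ be a prime. The group ${}_\ell H^3(F)$ is trivial if the value group has rational rank one, and has order $\ell$ otherwise. For every finite extension $L|F$, the map $\cores:H^3(L)\to H^3(F)$ is injective.
\end{lem}
\begin{proof}
The second assertion follows from the first and \eqref{eq:top}. For branch fields see (K1) below. In the other cases the maximal unramified extension $\Fnr$ has transcendence degree one over $k^{\mathrm{nr}}$, so $\cd\Fnr\le2$. The group $\gal(\Fnr|F)$ is procyclic and torsion-free, whence
\[{}_\ell H^3(F)=H^1\big(\Fnr|F,\,K_2(\Fnr)/\ell\big).\]
This is a quotient of the coinvariants of $K_2(\Fnr)/\ell$. It is therefore generated by the classes $\cores_{L|F}(\chi\cup a\cup b)$, where $L|F$ is finite unramified, $\chi\in H^1(L,\Z/\ell)$ is unramified and $a,b\in L^\times$. Units are norms in unramified extensions, so $\chi\cup a\cup b$ is an alternating function of the values of $a$ and $b$. In particular we may take $a,b\in F^\times$, and then $L=F$.

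If the value group is locally cyclic, all these classes vanish. If the values of $s$ and $t$ form a basis of it, they are multiples of $\chi\cup s\cup t$ with $\chi$ of order $\ell$. This class is not zero, since the value of $t$ prevents it from being a reduced norm of $\chi\cup s$.
\end{proof}

\begin{lem}\label{lem:Ssmall}
If $F$ is small, then $\Nrd(\alpha)=\alpha^\perp$ for all $\alpha\in\br F$.
\end{lem}
\begin{proof}
By restriction and corestriction we may assume that $\alpha$ has order $\ell^s>1$ and that $\mu_\ell\subset F$. Let $f\in\alpha^\perp$ and $V=F^\times/\ell$. The map $a\otimes b\mapsto f\cup a\cup b$ on $V\otimes V$ takes values in a space of dimension at most one. The kernel of such a map is spanned by pure tensors. Indeed, on finite-dimensional subspaces we may choose bases $(e_i)$, $(e_j')$ in which its matrix is diagonal with entries $0$ and $1$, and $e_1\otimes e_1'-e_i\otimes e_i'$ is congruent to $(e_1+e_i)\otimes(e_1'-e_i')$ modulo off-diagonal tensors.

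Hence $\ell^{s-1}\alpha$ is a sum of symbols $\beta_1,\dots,\beta_j$ with $f\cup\beta_i=0$. We have $f=N_{L|F}(b)$ for a field $L$ splitting $\beta_1$. By Lemma \ref{lem:H3}, $b$ is orthogonal to $\alpha$ and to all the $\beta_i$. After $j$ such steps the order of $\alpha$ has dropped, and we conclude by induction.
\end{proof}

\begin{lem}\label{lem:quat}
If $Q$ is a quaternion division algebra over a small field $F$, then $F^\times\cup[Q]={}_2H^3(F)$.
\end{lem}
\begin{proof}
We may assume that the value group $\Gamma$ is $\Z^2$ and must show that $\Nrd$ is not surjective. Suppose it is. The extension of the valuation $w$ to $Q$ then has value group $\frac12\Gamma$. So $Q$ has a basis $(e_i)$ with values distinct modulo $\Gamma$, and the same finite residue field as $F$. The residue of the norm of a unit is then a square, which is absurd if $p\neq2$.

Let $p=2$. The minimum $c$ of $w(\Trd x)-w(x)$ is attained at some $e_i$. It is positive because no unit has a unit trace. As $w(e_i)\equiv-c\equiv c$ modulo $\Gamma$, a multiple $x_0$ of $e_i$ satisfies $w(x_0)=c$ and $w(\Trd x_0)=w(\Nrd x_0)=2c$. Let $u$ be the residue of $\Nrd x_0/\Trd x_0$. The additive map $z\mapsto z+uz^2$ of the residue field is not injective, so it misses the residue of some unit $y$. If $1+y\Trd x_0$ were a norm, we would have $y\Trd x_0=\Trd x+\Nrd x$ with $w(x)>0$. Comparing values gives $w(x)=c$. Then $x$ is a unit multiple of $x_0$ up to terms of higher value, contrary to the choice of $y$.
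\end{proof}

\subsection{Discretely valued fields}
Here $F$ is a divisorial field, one of its extensions $F_x$, or a branch field, always with its discrete valuation. Let $\pi$ be a uniformizer, $U^1_F$ the group of principal units and $\kappa$ the residue field, so that $[\kappa:\kappa^p]=p$. A Brauer class is \emph{tame} if $\Fnr$ splits it, and \emph{wild} otherwise. Tame classes are orthogonal to $U^1_F$. We need three known results.
\begin{enumerate}[label=(K\arabic*)]
\item We have $\cd F=3$, and there is an isomorphism $\lambda:\br\kappa\to H^3(F)$ compatible with unramified extensions \cite{Ka82}.
\item The group $\br F$ has an exhaustive increasing filtration, where $\mathrm{fil}_0$ is the group of tame classes. For $j\geq1$ there is an injection $\mathrm{fil}_j/\mathrm{fil}_{j-1}\to\Omega^1_\kappa$, $\alpha\mapsto\omega_\alpha$, such that $(1+\pi^jy)\cup\alpha=\lambda[\bar y\,\omega_\alpha]$ for all integral $y$ \cite[\S\S5--6]{Ka89}. Here $[\ ]:\Omega^1_\kappa\to{}_p\br\kappa$ is the usual surjection. The least $j$ with $\alpha\in\mathrm{fil}_j$ is the \emph{conductor} of $\alpha$.
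\item Period equals index over $\Fnr$ \cite{GILA}, and both are powers of $p$.
\end{enumerate}
Let $F$ be divisorial and let $L|F$ be of prime degree and not unramified. Then each $L\otimes F_x$ is a field, and $H^3(L)$ injects into $\prod_xH^3(L\otimes F_x)$ by (K1). By Lemma \ref{lem:H3},
\begin{equation}\label{eq:ram}
\cores:H^3(L)\to H^3(F)\text{ is injective for such }L|F.
\end{equation}

\begin{lem}\label{lem:wild}\hfill
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $\alpha$ has order $p^s$ modulo tame classes, then $U_F^1\cup\alpha={}_{p^s}H^3(F)$.
\item Let $F$ be divisorial, $p=2$, and let $\alpha_1,\alpha_2\in{}_2\br F$ be wild. For each $\eta\in{}_2H^3(F)$ there is $y\in U^1_F$ with $y\cup\alpha_1=y\cup\alpha_2=\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $s\geq1$. The group $U^1_F\cup\alpha$ is killed by $p^s$. It contains ${}_pH^3(F)$ by (K2), since $\Omega_\kappa^1$ has dimension one. Its image under multiplication by $p$ is ${}_{p^{s-1}}H^3(F)$ by induction.

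(2) If $\alpha_3=\alpha_1+\alpha_2$ is tame, apply (1). Otherwise we show that $y\mapsto(y\cup\alpha_1,y\cup\alpha_2)$ maps $U^1_F$ onto $({}_2H^3(F))^2$. This assertion is symmetric in $\alpha_1,\alpha_2,\alpha_3$. If two conductors differ, prescribe first the product with the class of smaller conductor, then correct the other product by a deeper unit.

If all three conductors agree, the forms $\omega_1,\omega_2$ are independent over $\mathbb{F}_2$, and we must show that $y\mapsto([y\omega_1],[y\omega_2])$ maps $\kappa$ onto $({}_2\br\kappa)^2$. The local invariant of $[\omega]$ at $x$ is the trace of $\operatorname{res}_x\omega$. So a linear form vanishing on the image is given by elements $a_x,b_x\in\mathbb{F}_2$ such that
\[\textstyle\sum_x\operatorname{Tr}\operatorname{res}_x\big(y(a_x\omega_1+b_x\omega_2)\big)=0\qquad\text{for all }y\in\kappa.\]
By the self-duality of the ad\`eles, $(a_x\omega_1+b_x\omega_2)_x$ is a global form. Thus $(a_x,b_x)$ does not depend on $x$, and the linear form is zero by reciprocity.
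\end{proof}

\begin{lem}\label{lem:val}
Let $D$ be a central division $F$-algebra of degree $n$. Let $\fz$ be the centre of the residue algebra $\ol D$ and $\fz_s$ the separable closure of $\kappa$ in $\fz$. Put $m=\deg\ol D$ and $c=[\fz_s:\kappa]$, and let $n'$ be the index of $D$ over $\Fnr$. Then $\fz_s|\kappa$ is cyclic and $n=mcn'$. The valuations of the reduced norms form the group $m\Z$, and the residues of the reduced norms of units form the group $N_{\fz_s|\kappa}(\fz_s^\times)$.
\end{lem}
\begin{proof}
We use the basic valuation theory of division algebras \cite{TW}. If $e$ is the ramification index, then $n^2=e\,[\ol D:\kappa]$, and conjugation maps the relative value group $\Z/e$ onto $\gal(\fz_s|\kappa)$.

Choose a maximal subfield of $\ol D$ separable over $\fz$, and let $\kappa'$ be the separable closure of $\kappa$ in it. Lift $\kappa'$ to an unramified subfield $L\subset D$, of degree $mc$, with centralizer $D'$. The residue algebra of $D'$ lies in $\kappa'\fz$, so it is a purely inseparable, hence simple, field extension of $\kappa'$. Therefore $D'$ remains a division algebra over $\Fnr$, and $n'=\deg D'=n/mc$. The ramification index and the residue degree of $D'|L$ are each attained in a subfield, so are at most $n'$. Their product is $n'^2$, so both equal $n'$. This gives $[\fz:\fz_s]\ge n'$, and also $e\ge cn'$ because $D'$ acts trivially on $\fz_s$. Since $n^2=em^2c[\fz:\fz_s]$, both are equalities.

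The valuations of the reduced norms form $(n/e)\Z=m\Z$. As $n=m[\fz:\kappa]$, Ershov's formula for a unit $a$ reads $\ol{\Nrd a}=N_{\fz|\kappa}\Nrd_{\ol D}(\bar a)$. Finally $\Nrd_{\ol D}$ is surjective, and so is $N_{\fz|\fz_s}$ because $\fz=\fz_s^{1/n'}$.
\end{proof}

\begin{prop}\label{prop:Sdiv}
If $F$ is divisorial, then $\Nrd(\alpha)=\alpha^\perp$ for all $\alpha\in\br F$.
\end{prop}
\begin{proof}
Let $f\in\alpha^\perp$, and let $D$ and $D_x$ be the division algebras of $\alpha$ over $F$ and $F_x$. The order $\CO_D\otimes\CO_{F_x}$ has a principal radical with quotient $\ol D\otimes\kappa_x$. So it is hereditary, and each simple factor of $\ol D\otimes\kappa_x$ is a matrix algebra over $\ol{D_x}$ \cite[Theorem 39.14]{Re}. By Lemma \ref{lem:Ssmall}, $f$ is a reduced norm of $D_x$. By Lemma \ref{lem:val}, its valuation is divisible by every local index of $\ol D$, hence by $m$. Dividing by a reduced norm, we may assume that $f$ is a unit. In the same way $\bar f$ is everywhere locally a norm from the cyclic extension $\fz_s$, hence a norm. So we may assume $f\in U^1_F$.

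For principal units we argue by induction on the order $p^s$ of $\alpha$ modulo tame classes. Let $L|F$ be finite, Galois and unramified, and write $f=N_{L|F}(b)$ with $b\in U^1_L$. By \eqref{eq:top} and Lemma \ref{lem:wild}(1), $b\cup\alpha=\sum_\gamma(\gamma-1)(y_\gamma\cup\alpha)$ with $y_\gamma\in U_L^1$. Dividing $b$ by $\prod\gamma(y_\gamma)/y_\gamma$, we get $b\cup\alpha=0$. We may thus replace $F$ by $L$. This settles the case $s=0$. For $s>0$ it lets us assume, by (K3), that $p^{s-1}\alpha$ has index $p$. Then $f=N_{L|F}(b)$ for an extension $L$ of degree $p$ splitting $p^{s-1}\alpha$. This extension is not unramified, so $b\in U^1_L$, and $b\cup\alpha=0$ by \eqref{eq:ram}. The induction hypothesis applies to $b$.
\end{proof}

\begin{lem}\label{lem:branch}
Let $F$ be a branch field.
\begin{enumerate}[label=\upshape(\arabic*)]
\item We have $SK_1(D)=1$ for every central division $F$-algebra $D$.
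\item Let $E$ be a quadratic \'etale $F$-algebra and $\beta\in\br E$. Every $f\in F^\times$ with $f\cup\beta=0$ is a product of norms from finite extensions $L|F$ such that $E\otimes L$ splits $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $D$ have degree $n$ and class $\alpha$. By Lemma \ref{lem:val} and local class field theory, $\Nrd(\alpha)U^1_F$ has index $mc$ in $F^\times$. The group $U^1_F\cup\alpha$ has order $n'$ by (K3) and Lemma \ref{lem:wild}. With Lemma \ref{lem:Ssmall} this shows that $F^\times\cup\alpha$ has order $n$, so equals ${}_nH^3(F)$.

We now follow Wang's argument for number fields. We may assume that $n$ is a power of a prime $\ell$. Let $a\in D$ have norm $1$. After an extension of degree prime to $\ell$, it lies in the centralizer $D'$ of a cyclic subfield $L$ of degree $\ell$. Then $\Nrd_{D'}(a)=\gamma(y)/y$ with $y\in L^\times$ and $\gamma$ a generator of $\gal(L|F)$. The class $y\cup\alpha$ lies in ${}_{n/\ell}H^3(L)$, which is the restriction of ${}_nH^3(F)$ by Lemma \ref{lem:H3}. Multiplying $y$ by a scalar, we get $y=\Nrd_{D'}(b)$. If $u\in D^\times$ induces $\gamma$, then $a$ and $ubu^{-1}b^{-1}$ have the same norm in $D'$. We conclude by induction on $n$.

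(2) If $E$ is split, apply Lemmas \ref{lem:Ssmall} and \ref{lem:H3} to the two components of $\beta$ in turn. Let $E=F(\sqrt d)$ be a field.

The group $F^\times/NE^\times$ is not cyclic. If $E|F$ is unramified or totally ramified, this is seen on valuations and residues. Otherwise $p=2$, norms have even valuation and $(d,\pi)$ is wild, so Lemma \ref{lem:wild}(1) gives a unit which is not a norm. On the other hand, the group of all $f$ with $f\cup\beta=0$ has a cyclic quotient in $F^\times$. It is therefore generated by elements outside $NE^\times$, and we may assume $f\notin NE^\times$.

If $\alpha\in\br F$ is orthogonal to $f$, then $f=N_{L|F}(b)$ for a field $L$ splitting $\alpha$. Since $f\notin NE^\times$, the algebra $E\otimes L$ is a field, so $b\cup\beta=0$ by Lemma \ref{lem:H3}. It then suffices to prove the assertion over $L$. Taking $\alpha=\cores\beta$ reduces us to the case $\cores\beta=0$.

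If $\beta$ has even order $2j$, then $j\beta=\alpha_E$ with $\alpha\in{}_2\br F$. By Lemma \ref{lem:quat} there is $a$ with $a\cup(d,f)\neq0$. One of $\alpha$ and $\alpha+(d,a)$ is orthogonal to $f$, so we can lower the order of $\beta$. If $\beta$ has odd order, it is split after an extension of $F$ of odd degree, and it is enough to treat $f^2=N_{E|F}(f)$. But $f$ is a norm from an extension of $E$ splitting $\beta$, and this extension also splits the conjugate class $-\beta$.
\end{proof}

\section{$R$-equivalence and patching}

\subsection{Approximation of $R$-trivial points}
For simple groups the following lemma is due to Sawant \cite[Theorem 5.1]{Sa}, whose proof also glues a torsor on the projective line and trivializes it.

\begin{lem}\label{lem:approx}
Let $G$ be a reductive group over a field $F$, and let $F_1,\dots,F_s$ be the completions of $F$ at distinct discrete valuations. Then $RG(F_i)$ is open in $G(F_i)$, and $RG(F)$ is dense in $\prod_iRG(F_i)$.
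\end{lem}
\begin{proof}
Openness follows from the unirationality of $G$ and the implicit function theorem. For the density it suffices to approximate $(g,1,\dots,1)$ with $g\in RG(F_1)$. By Greenberg's approximation theorem we may assume that $g=h(0)$, where $L\subset F_1$ is finite over $F$ and $h\in G(L(t))$ is regular at $0$ and $\infty$, with $h(\infty)=1$. Let $q\in L[t]$ be monic of degree $d\geq1$, vanishing at the poles of $h$ but not at $0$. Put
\[q_{a,\epsilon}(t)=\epsilon^d\,q\big((t-a)/\epsilon\big),\qquad h_{a,\epsilon}(t)=h\big((t-a)/\epsilon\big).\]
Then $h_{a,\epsilon}(t)$ is a morphism on the complement of $\{q_{a,\epsilon}(t)=0\}$ in $\mathbb{P}^1\times\mathbb{A}^2_L$, equal to $1$ where $\epsilon=0$ or $t=\infty$.

A geometric point of $R_{L|F}\mathbb{A}^2$ is a family $(a_\sigma,\epsilon_\sigma)$ indexed by the embeddings of $L$. It gives polynomials $q_\sigma$ and maps $h_\sigma$. Let $W$ be the open set where the $q_\sigma$ are pairwise coprime and do not vanish at $0$. Take the trivial torsor, with section $e$, away from the zeros of all the $q_\sigma$. Extend it across the zeros of $q_\sigma$ by declaring $eh_\sigma^{-1}$ to be a section there. By Galois descent we get a $G$-torsor on $\mathbb{P}^1_W$.

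Its global sections which agree with $e$ at $\infty$ are represented by a $W$-scheme $W_0$. The map $W_0\to W$ is a monomorphism since $G$ is affine, and is \'etale since $\CO_{\mathbb{P}^1}(-1)$ has no cohomology. So $W_0$ is open in an affine space. If $e'$ is the universal section, the equation $e(0)=e'(0)\psi$ defines a morphism $\psi:W_0\to G$.

The points of $W$ where all $\epsilon_\sigma$ vanish lie in $W_0$, and $\psi=1$ there. Some of them are rational, so $\psi(W_0(F))\subset RG(F)$. Now take an $F_1$-point of $W$ with $(a_\sigma,\epsilon_\sigma)=(0,1)$ for the given embedding of $L$, and $\epsilon_\sigma=0$ for the others. It lies in $W_0$, with $e'=eh^{-1}$ and $\psi=g$. Weak approximation for $W_0$ concludes the proof.
\end{proof}

\subsection{Parahoric subgroups}
Let $F$ be a henselian discretely valued field with ring of integers $\CO$ and residue field $\kappa$, and put $\Gamma=\gal(\Fnr|F)$. Let $G$ be a simple $F$-group. In this subsection we assume that \emph{either $\kappa$ has characteristic zero or $G$ splits over $\Fnr$}. Then $G$ is quasi-split over $\Fnr$, and Bruhat--Tits theory applies even if $\kappa$ is imperfect \cite[\S5]{BT}, \cite{Pra}.

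The type of a facet in the building of $G(\Fnr)$ is the set $J$ of types of its vertices, a non-empty subset of the affine Dynkin diagram $\Delta$. The group $G(\Fnr)$ preserves types and is transitive on alcoves. The group $G(F)$ is transitive on the maximal $\Gamma$-stable facets. The stabilizer of a $\Gamma$-stable facet $\CF$ is given by a smooth $\CO$-group $\CG$, and the groups $\CG(\CO)$ generate $G(F)$. The special fibre of $\CG$ is an extension of a reductive group $M$ by a split unipotent group. The parabolic $\kappa$-subgroups of $M$ correspond to the $\Gamma$-stable facets having $\CF$ as a face.

\begin{lem}\label{lem:KM}
There is a central extension $1\to\gm\to\widetilde M\to M\to1$ with $\widetilde M$ quasi-trivial.
\end{lem}
\begin{proof}
This reflects the central extension of the loop group. Choose an alcove with face $\CF$ in the apartment of a maximal $\Fnr$-split torus $S$. The wall opposite the vertex $i\in\Delta$ has a reductive quotient of semisimple rank one, which gives a coroot $a_i^\vee\in X_*(S)$ pointing into the alcove. The lattice spanned by the $a_i^\vee$ is stable under the affine Weyl group, so it contains the coroots of all walls. These include the coroots of all non-multipliable relative roots, which span $X_*(S)$ because $G$ is simply connected and quasi-split over $\Fnr$. As the alcove is a simplex, we get an exact sequence
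\[0\to\Z\to\Z^\Delta\to X_*(S)\to0,\]
where $1\in\Z$ maps to a vector with positive coordinates.

The based root datum of $M$ has cocharacter lattice $X_*(S)$ and simple coroots $a_i^\vee$ for $i\notin J$. All choices of $S$ and of the alcove are conjugate under $\CG(\CO^{\mathrm{nr}})$. So the sequence is equivariant for the action of $\Gamma$ on $\Delta$ and on this based root datum. Replacing $X_*(S)$ by $\Z^\Delta$ defines a central extension by $\gm$ of the quasi-split inner form of $M$, with fundamental group $\Z^J$. An inner twist of it is the required group.
\end{proof}

For Whitehead groups of type $A$, compare the first assertion below with \cite{HT}.

\begin{prop}\label{prop:BT}\hfill
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $F$ is complete and $\kappa$ is a non-archimedean local field, then $G(F)/R=1$.
\item If $F$ is divisorial, then $H^1(F,G)\to\prod_xH^1(F_x,G)$ has trivial kernel.
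\end{enumerate}
\end{prop}
\begin{proof}
(1) We show that each $\CG(\CO)$ lies in $RG(F)$. There is a homomorphism $\CM\to\CG$ from a reductive $\CO$-group whose special fibre maps isomorphically onto $M$. If $G$ splits over $\Fnr$, this is the main theorem of \cite{McN}. In residue characteristic zero, a Levi factor lifts formally by linear reductivity, and the lift is algebraic because the functor of homomorphisms is representable \cite[XXIV 7.2.3]{SGA3}. Thus $\CG(\CO)$ is generated by the kernel of $\CG(\CO)\to M(\kappa)$ and the image of $\CM(\CO)$.

In residue characteristic zero this kernel is divisible, hence lies in $RG(F)$. In the other case let $\CT$ be a maximal torus of $\CM$. Choose $t\in\CT(\CO)$ which is a norm from an unramified splitting extension, such that no root of $G$ takes the value $1$ on $\bar t$. If $u$ is in the kernel, then $\bar u\bar t$ is conjugate to $\bar t$ by a rational point of the unipotent radical, on which $\bar t$ acts without non-trivial fixed points. The conjugation map $\CG\times\CT\to\CG$ is smooth along $\CG_\kappa\times\{\bar t\}$. So $ut$ is conjugate to an element $t'\in\CT(\CO)$ with reduction $\bar t$. Both $t$ and $t'$ are norms from a splitting field of $\CT$, hence $R$-trivial, and so is $u$.

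It remains to see that $\CM(\CO)\subset R\CM(F)$. Lifting the extension of Lemma \ref{lem:KM} to $\CO$, we may assume that $\CM$ is quasi-trivial, with toric quotient $\prod_i R_{\CO_i|\CO}\gm$. Given $N$, every element of a local field is a product of norms from separable extensions of degree $N$. Hence $\CO_i^\times$ is generated by norms from unramified extensions of degree $N$. For suitable $N$ these make $\CM$ quasi-split, and then the toric quotient has a homomorphic section. By the norm principle we are reduced to showing that $\CH(F)/R=1$ for a simple group scheme $\CH$ over $\CO$, after replacing $F$ by an unramified extension.

If $\CH_\kappa$ is anisotropic, then $\CH_F=\mathbf{SL}_1(D)$ with $D$ unramified, and $SK_1(D)=SK_1(\ol D)=1$. Otherwise $\CH(F)=\CH(F)^+\CH(\CO)$ by \cite[Lemme 4.5]{Gi09} and $\CH(\CO)/\CH(\CO)^+=\CH(\kappa)/\CH(\kappa)^+$ by \cite[Lemma 2.2]{GP}, where $+$ denotes the elementary subgroup. The last group is trivial by the solution of the Kneser--Tits problem over local fields.

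(2) A class in the kernel is given by a cocycle $c$ of $\Gamma$ in $G(\Fnr)$. Let $\CF$ and $\CF'$, of types $J$ and $J'$, be maximal stable facets for the given action of $\Gamma$ and for the action twisted by $c$. The two actions become conjugate on each decomposition group $\Gamma_x$. So the type of the maximal $\Gamma_x$-stable facets contains $J\cup J'$, and $M$ has a parabolic subgroup of the type corresponding to $J\cup J'$ over every $\kappa_x$. By Harder's Hasse principle for varieties of parabolic subgroups \cite[Satz 4.3.3]{Ha68}, \cite{Ha75}, it has one over $\kappa$. By maximality $J'\subset J$.

Replace $\CF$ by its face of type $J'$. After changing $c$ by a coboundary we have $\CF'=\CF$, and $c$ takes values in $\CG(\CO^{\mathrm{nr}})$. On $\Gamma_x$ write $c_\gamma=g^{-1}\gamma(g)$. The facet $g\CF$ is $\Gamma_x$-stable, hence conjugate to $\CF$ under $G(F_x)$, so we can choose $g\in\CG(\CO^{\mathrm{nr}})$. Thus the image of $c$ in $H^1(\kappa,M)$ is everywhere locally trivial. By the Hasse principle for $\br\kappa$ it lifts to $H^1(\kappa,\widetilde M)$, which is trivial by \cite{Ha75}. As the unipotent radical is split, Hensel's lemma shows that $c$ is trivial.
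\end{proof}

\subsection{Local-global principles}
A \emph{patching system} consists of a regular projective model of $X$ over $\CO_k$ and a finite set $\CP$ of closed points of its reduced special fibre, containing the singular points and meeting every component. As in \cite{HHK}, it gives fields $F_P$ for $P\in\CP$ and $F_U$ for the components $U$ of the complement of $\CP$. We call these the \emph{patches}. Each branch $\wp$ at $P$ along $U$ gives a branch field $F_\wp$ containing $F_P$ and $F_U$. The inverse limit of this system of fields is $K$. Let $w_U$ be the divisorial valuation defined by $U$. The next lemma is a variant of the comparison in \cite{HHKP}.

\begin{lem}\label{lem:patches}\hfill
\begin{enumerate}[label=\upshape(\arabic*)]
\item For each $w\in\Omega$, let $L_w\subset K_w^h$ be finite over $K$. There is a patching system in which each $F_U$ contains $L_{w_U}$, and each $F_P$ contains a copy of $L_w$ for some non-divisorial $w$.
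\item Given a patching system and $w\in\Omega$, there is a patch all of whose finitely generated $K$-subalgebras map to $K_w^h$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The condition on $U$ holds once $U$ is small enough \cite[Proposition 5.8]{HHK}. Start from a system satisfying it. Blow up each $P\in\CP$ which violates the other condition, choose a small $U$ in the exceptional curve, put the remaining points of that curve in $\CP$, and repeat. If this never stops, K\H{o}nig's lemma gives an infinite chain of infinitely near offending points, with local rings $A_1\subset A_2\subset\cdots$. Their union is the ring of a valuation $w$ \cite[Lemma 12]{Ab}, which is not divisorial since its residue field is algebraic over $\mathbb{F}_p$. Its henselization is the direct limit of the $A_i^h$. So $L_w$ embeds in the fraction field of some $A_i^h$, a contradiction.

(2) If $w=w_U$, then $F_U$ lies in the completion of $K_w^h$, and we use Greenberg's theorem. Otherwise the centre of $w$ is a closed point with local ring $A$. Some patch lies in the fraction field of $\widehat A$, while $A^h\subset K_w^h$, and we use Artin's approximation theorem.
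\end{proof}

\begin{lem}\label{lem:factor}
Let $H$ be a reductive $K$-group. In any patching system, each family $(h_\wp)\in\prod_\wp RH(F_\wp)$ can be written as $h_\wp=h_Ph_U$ with $h_P\in RH(F_P)$ and $h_U\in RH(F_U)$.

Consequently, if $H(F)/R=1$ for all branch fields $F\supset K$, then an $H$-torsor with points in all the $K_w^h$ is trivial.
\end{lem}
\begin{proof}
The set $\CP$ is the inverse image of the closed point $\infty$ under a finite morphism from the model to $\mathbb{P}^1_{\CO_k}$ \cite[Proposition 3.3]{HHK}. By Weil restriction, as in the proof of \cite[Theorem 4.4]{GP}, we may assume that the model is $\mathbb{P}^1_{\CO_k}$ and that $\CP=\{\infty\}$. Then $RH(F_P)RH(F_U)$ contains a neighbourhood of $1$ in $H(F_\wp)$ \cite[Proposition 3.7]{GP}, and $RH(F_P)$ is dense in $RH(F_\wp)$ by Lemma \ref{lem:approx}. This proves the first assertion. For the second, the torsor has points in all patches of a suitable system by Lemma \ref{lem:patches}(1), and the first assertion lets us make them agree on the branches.
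\end{proof}

\begin{prop}\label{prop:S}\hfill
\begin{enumerate}[label=\upshape(\arabic*)]
\item Over an admissible field, $\Nrd(\alpha)=\alpha^\perp$ for every Brauer class $\alpha$.
\item Let $E$ be a quadratic \'etale $K$-algebra, $\beta\in\br E$ and $z\in E^\times$. If $z\in F^\times\Nrd(\beta_{E\otimes F})$ for all $F=K_w^h$, then $z\in K^\times\Nrd(\beta)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The henselian cases are Lemma \ref{lem:Ssmall} and Proposition \ref{prop:Sdiv}. A finite extension of $K$ is again a $p$-adic function field. Over it we apply Lemma \ref{lem:factor} to $\mathbf{SL}_1(D)$, using Lemma \ref{lem:branch}(1).

(2) Let $B$ represent $\beta$. The equation $f\Nrd(b)=z$ in $\gm\times R_{E|K}\mathbf{GL}_1(B)$ defines a torsor under the group $H$ with equation $f\Nrd(b)=1$. This is an extension of $\gm$ by $R_{E|K}\mathbf{SL}_1(B)$, which splits over every $L$ such that $E\otimes L$ splits $\beta$. Over a branch field $F$, Lemma \ref{lem:branch}(2) and the norm principle show that $H(F)$ and $RH(F)$ have the same image in $F^\times$. By Lemma \ref{lem:branch}(1) we get $H(F)/R=1$, and Lemma \ref{lem:factor} applies.
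\end{proof}

\section{The kernel of the Rost invariant on the centre}

\begin{thm}\label{thm:key}
Let $G$ be a simple group with centre $Z$ over an admissible field $F$. There is an exact sequence
\[\Gad(F)\xrightarrow{\ \delta\ }H^1(F,Z)\xrightarrow{\ \Ro\ }H^3(F).\]
\end{thm}

The proof occupies this section. Throughout, $F$ is admissible and $\Ker\Ro$ is the kernel in $H^1(F,Z)$. In types $E_8$, $F_4$ and $G_2$ the centre is trivial, and inner type $A$ is Proposition \ref{prop:S}(1).

We record a description for $G=\mathbf{SU}(B,\sigma)$, where $B$ has degree $n$ over a quadratic \'etale $F$-algebra $E$. The centre is the $n$-torsion of the norm one torus of $E$, so there is an exact sequence
\begin{equation}\label{eq:unitary}
E^\times\xrightarrow{\ j\ }H^1(F,Z)\xrightarrow{\ \mu\ }F^\times/NE^\times,
\end{equation}
where $j(z)$ is the coboundary of $z/\bar z$. By \eqref{eq:GM} and the projection formula, $\Ro(j(z))=\pm\cores_{E|F}(z\cup[B])$. For a similitude $g$, the class $\mu(\delta g)$ is that of its multiplier $\sigma(g)g$.

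\subsection{Algebras of index two and minuscule coweights}
The next lemma belongs to the classification of hermitian forms in \cite{Be,Pre}. We include a proof, which follows Berhuy's use of the conic and Lewis's exact sequence of Witt groups.

\begin{lem}\label{lem:conic}
Let $h$ be a hermitian form of orthogonal or unitary type over a division algebra of degree at most $2$, and let $G$ be $\mathbf{Spin}(h)$ or $\mathbf{SU}(h)$. If $\zeta\in H^1(F,G)$ has trivial Rost invariant, then the twisted form $h_\zeta$ is isometric to $h$.
\end{lem}
\begin{proof}
We show that $H=h_\zeta\perp-h$ is hyperbolic. Over a field splitting the algebra, $H$ corresponds to a quadratic form $q$, defined up to a scalar (the trace form, in the unitary case). It lies in $I^3$ and has trivial Arason invariant \cite[\S31.B]{KMRT}, so it lies in $I^4$. As $I^4F=0$, this settles the case of degree one.

Otherwise the algebra is $Q$ or $Q\otimes E$ for a quaternion $F$-algebra $Q$. Let $Y$ be the conic of $Q$ and take $q$ over $F(Y)$. At each closed point of $Y$ the algebra splits over the local ring, so $q$ is similar to a unimodular form. If $q\in I^i$ with $i\geq4$, its class in $H^i(F(Y),\Z/2)\subset H^i(F(Y),\QZ(i-1))$ is therefore unramified. It then comes from $H^i(F,\QZ(i-1))=0$ by \cite[Proposition A.1]{KRS}. So $q\in\bigcap_iI^i=0$, and $H$ is hyperbolic over $F(Y)$. A skew-hermitian form over $Q$ which is hyperbolic over $F(Y)$ is hyperbolic \cite{PSS}. This settles the orthogonal case.

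In the unitary case, let $E=F(\sqrt d)$ and endow $Q\otimes E$ with the product of the two conjugations. Write $H=H_1+\sqrt d\,H_2$, where $H_1$ is hermitian and $H_2$ is skew-hermitian over $Q$. By what precedes $H_2$ is hyperbolic, and the same is true for the anisotropic part of $H$. An isotropic vector for $H_2$ has its $H$-value in $F$. By induction, $H$ is Witt equivalent to a diagonal form of even rank with entries in $F^\times$. Hermitian forms over $Q$ are determined by their trace forms and $I^4F=0$, so $H$ is Witt equivalent to $\langle c,-1\rangle$ for some $c\in F^\times$.

Thus $H$ is the twist of the hyperbolic form $h\perp-h$ by two classes in $H^1(F,\mathbf{SU}(h\perp-h))$. One comes from $\zeta$. The other comes from $\mathbf{SU}(\langle1\rangle)=\mathbf{SL}_1(Q)$ and has Rost invariant $c\cup[Q]$. They have the same image in the cohomology of the unitary group, so they differ by a central class $j(z)$. The Rost invariant is additive for the action of central classes \cite[\S7]{Ga}, whence $c\cup[Q]=N(z)\cup[Q]$. So $c\in N(z)\Nrd(Q)$, and $\langle c,-1\rangle$ is isotropic over $Q\otimes E$.
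\end{proof}

\begin{lem}\label{lem:coweight}
Let $G$ be of type $B_n$ or $C_n$ $(n\geq2)$, $D_n$ $(n\ge3)$, $E_6$ or $E_7$. Let $\vp\in\Lambda$ be Galois invariant and of prime order $\ell$. If $f\cup\beta_\vp=0$, then $\vp(f)\in\CR(F)$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:S}(1) and the norm principle, it suffices to show that $\vp(F^\times)\subset\CR(F)$ when $\beta_\vp=0$. For this we may replace $F$ by the members of any family of finite extensions whose norms generate $F^\times/\ell$, for instance by one extension of degree prime to $\ell$. In this way we can achieve the following.
\begin{enumerate}[label=(\alph*)]
\item \emph{A given class of $H^3(F)$ vanishes.} We may assume that it is $\ell$-primary and that $\mu_\ell\subset F$, so it is enough to kill a symbol $\theta\in H^3(F,\Z/\ell)$. The kernel of multiplication by $\theta$ on $F^\times/\ell$ is generated by norms from splitting fields of $\theta$ \cite[Theorem 2.1]{MS10}, and $H^4(F,\Z/\ell)=0$.
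\item \emph{A given quadratic form $q$ of dimension at least $5$ is isotropic.} Let $q$ be anisotropic and let $a\in F^\times$ be a non-square. The form $q\perp-aq$ is isotropic, so $q(y)=aq(x)$ for independent vectors $x,y$. A root of $q(tx+y)$ has norm $a$ and generates a quadratic extension over which $q$ is isotropic.
\item \emph{A given class of ${}_2\br F$ has index at most $2$.} Write it as a sum of quaternion classes and apply (b) repeatedly to Albert forms.
\end{enumerate}
It remains to reach $Y_\vp(F)\neq\varnothing$ by these operations.

If $\vp$ is the first vertex of $B_n$ or $D_n$, then $Y_\vp$ is a quadric and (b) suffices. By triality this covers every $\vp$ in type $D_4$. In type $C_n$ with $n$ odd, $\beta_\vp=0$ means that $G$ is split. For $n$ even, (c) makes $G$ split or the group of a hermitian form of rank $n$ over a quaternion algebra. Its trace form lies in $I^3$, and (a) makes it hyperbolic.

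Let $G=\mathbf{Spin}(A,\sigma)$ have type $D_n$ with $n\geq6$ even, and let $\vp$ be a half-spin vertex. The components of the Clifford algebra have classes $0$ and $[A]$. After (c), $A$ carries a hyperbolic orthogonal involution, whose group $G_0$ has the same Tits class as $G$. So $G$ is the twist of $G_0$ by a class in $H^1(F,G_0)$. By (a) and Lemma \ref{lem:conic} we may assume $\sigma$ hyperbolic. Then $Y_{\vp'}(F)\neq\varnothing$ for a half-spin vertex $\vp'$. If $A$ is split, this holds for both vertices. If not, $\beta_{\vp'}=0$ forces $\vp'=\vp$.

In types $E_6$ and $E_7$, the group is inner with trivial Tits class, so it is the twist of the split group $G_0$ by a class in $H^1(F,G_0)$. The Rost invariant of $G_0$ has trivial kernel \cite{Ga}, so (a) makes $G$ split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key} in types $B$, $C$, $E_6$, $E_7$ and $D_n$ with $n\geq3$ odd]
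In types $B$, $C$, ${}^1E_6$ and $E_7$, the map $\vp:F^\times\to H^1(F,Z)$ is onto, so $\Ker\Ro=\CR(F)$ by Lemma \ref{lem:coweight}. Type ${}^2E_6$ follows by restriction to a quadratic extension and corestriction.

Let $G=\mathbf{Spin}(A,\sigma)$ have type $D_n$ with $n$ odd and discriminant $d$. Then $A$ has index at most $2$. Let $\xi\in\Ker\Ro$, and let $f\in F^\times/2$ be its image under the map from $Z$ to the centre $\mu_2$ of the special orthogonal group. Then $(d,f)=0$, by the description of $H^1(F,Z)$ in \cite[(30.13)]{KMRT}. By Lemma \ref{lem:conic}, $f$ is the multiplier of a similitude $g$. If $g$ is improper, then $[A]=(d,f)=0$ by \cite[(13.38)]{KMRT}, and we can compose $g$ with a reflection. So we may take $g$ proper. Then $\xi-\delta g=\vp(a)$, where $a\in F^\times$ and $\vp$ has order $2$, and Lemma \ref{lem:coweight} applies.
\end{proof}

\subsection{Groups of outer type $A$}
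Let $G=\mathbf{SU}(B,\sigma)$ and $\beta=[B]\in\br E$, so that $\cores\beta=0$. The reduced norms of unitary elements are the $z/\bar z$ with $z\in\Nrd(\beta)$ \cite[Proposition 6.1]{Me1}. Hence $j(z)$ lies in the image of $\delta$ if and only if $z\in F^\times\Nrd(\beta)$. By \eqref{eq:unitary}, Theorem \ref{thm:key} for $G$ is equivalent to the conjunction of two statements.
\begin{itemize}
\item[(M)] If $\xi\in\Ker\Ro$, then every representative of $\mu(\xi)$ is the multiplier of a similitude.
\item[(N)] If $z\in E^\times$ and $\cores(z\cup\beta)=0$, then $z\in F^\times\Nrd(\beta)$.
\end{itemize}
We know both when $E$ is split and when $\deg B=4$, since $A_3=D_3$. We know (M) when $B$ has index at most $2$, by Lemma \ref{lem:conic}.

Both statements descend along extensions of odd degree. For (M) this is the theorem of Bayer-Fluckiger and Lenstra \cite{BL}. For (N), taking norms shows that an odd power of $z$ lies in $F^\times\Nrd(\beta)$. So does $z^2=N(z)\cdot z/\bar z$, because $(z/\bar z)\cup\beta$ is the restriction of $\cores(z\cup\beta)$. We may thus assume that $E$ is a field and that $\beta$ is $2$-primary.

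\begin{lem}\label{lem:tame}
If $F$ is divisorial, $E|F$ is not unramified and $\beta$ is tame, then $\beta$ has index at most $2$.
\end{lem}
\begin{proof}
The residue extension is purely inseparable, so $\beta=\alpha_E+\chi_E\cup\pi_E$, where $\alpha$ is an unramified Brauer class and $\chi$ an unramified character over $F$. Then $2\alpha+\chi\cup N(\pi_E)=0$. If $E|F$ is totally ramified, we get $\chi=0$ and $2\alpha=0$, and period equals index over the global field $\kappa$. Otherwise we take $\pi_E\in F$ and get $2\chi=0$ and $2\alpha=0$. The residue field of $E$ is then $\kappa^{1/2}$, so $\alpha_E=0$.
\end{proof}

\begin{lem}\label{lem:universal}
Suppose that $F$ is small and $\beta\neq0$, or that $F$ is divisorial and $\beta$ is wild. Then every $f\in F^\times$ is a multiplier.
\end{lem}
\begin{proof}
Diagonalizing the underlying hermitian form, we may assume that $B$ is a division algebra. By Lemma \ref{lem:quat} or Lemma \ref{lem:wild}, we have ${}_2H^3(E)\subset E^\times\cup\beta$ if $F$ is small and $\deg B=2$, or if $F$ is divisorial. In these cases let $\xi$ be the image of $f$ under $H^1(F,\mu_2)\to H^1(F,Z)$. Then $\mu(\xi)=f$ and $2\Ro(\xi)=0$. By \eqref{eq:top} we can correct $\xi$ by some $j(z)$ so that it lies in $\Ker\Ro$. The known cases of (M) now prove the lemma in degree $2$, and also in degree $4$ if $F$ is divisorial.

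In higher degree we use induction. It suffices to find a subfield $L\supsetneq F$ of symmetric elements whose centralizer $B_L$, with centre $LE$, again satisfies the hypothesis, for a similitude of $B_L$ with multiplier $f$ is one of $B$. After an extension of odd degree, which is harmless by \cite{BL}, there is a symmetric quadratic subfield $L$. This concludes the case of small fields. Let $F$ be divisorial and $\deg B\geq8$, so that $p=2$.

Suppose that $E|F$ is not unramified. If $LE|L$ is not unramified either, then $B_L$ is wild by Lemma \ref{lem:tame}. If it is unramified, then so is $LE|E$, and again $B_L$ is wild.

Suppose that $E|F$ is unramified. If $B$ remains a division algebra over $\Fnr$, then $B_L$ is wild for degree reasons. If not, Lemma \ref{lem:val} shows that the elements of $\ol B$ which are purely inseparable over the residue field of $E$ form a proper Zariski closed subset. The residues of the symmetric integral elements form a $\kappa$-structure on $\ol B$, so one of them lies outside this subset. The corresponding symmetric element generates a field containing a non-trivial unramified extension $L$ of $F$, and $B_L$ is wild for this $L$.
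\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key} in outer type $A$]
If $F$ is small, (M) follows from Lemmas \ref{lem:conic} and \ref{lem:universal}, and (N) from Lemmas \ref{lem:H3} and \ref{lem:Ssmall}.

Let $F$ be divisorial. If $E|F$ is not unramified, (M) follows from Lemmas \ref{lem:conic}, \ref{lem:tame} and \ref{lem:universal}, and (N) from \eqref{eq:ram} and Proposition \ref{prop:Sdiv}. If $E|F$ is unramified and $\beta$ is tame, then $G$ splits over $\Fnr$, and Proposition \ref{prop:BT}(2) reduces the theorem to the small fields $F_x$.

If $E|F$ is unramified and $\beta$ is wild, (M) is Lemma \ref{lem:universal}. We prove (N) by induction on the order of $\beta$ modulo tame classes. By (N) for $2\beta$, we may multiply $z$ by a scalar so that $\eta=z\cup\beta$ is killed by $2$. By \eqref{eq:top} and Lemma \ref{lem:wild}(1), $\eta=\eta_1+\bar\eta_1$ with $\eta_1=y\cup\beta$ killed by $2$. As $\bar\beta=-\beta$, we obtain $\eta=N(y)\cup\beta$, so $z/N(y)\in\Nrd(\beta)$.

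Finally let $F$ be finite over $K$, say $F=K$. The equation $\sigma(g)g=f$ defines a torsor under the rational group $\mathbf{U}(B,\sigma)$. So (M) follows from the henselian cases by Lemma \ref{lem:factor}, and (N) follows by Proposition \ref{prop:S}(2).
\end{proof}

\subsection{Groups of type $D_n$ with $n$ even, and triality}
Suppose first that $G$ is not trialitarian. Then $Z=R_{E|F}\mu_2$, where $E$ is the quadratic \'etale algebra of the two half-spin vertices. Let $\beta\in{}_2\br E$ be their Tits algebra. The class $\xi\in H^1(F,Z)=E^\times/2$ of an element $z$ has Rost invariant $\cores(z\cup\beta)$. For $\xi\in\Ker\Ro$ we claim that
\begin{equation}\label{eq:crit}
\xi\in\CR(F)\iff z\in F^\times\Nrd(\beta).
\end{equation}
The implication $\Leftarrow$ follows from Lemma \ref{lem:coweight} and the norm principle. The converse is Merkurjev's residue argument \cite{Me1}, as follows. Let $g\in\Gad(F(t))$ satisfy $g(0)=1$ and $\delta g(1)=\xi$. For a closed point $\theta$ of $\mathbb{A}^1$, let $\vp_\theta\in H^0(F(\theta),\Lambda)$ be the residue of $\delta g$. Faddeev's exact sequence gives $\xi=\sum_\theta\cores_{F(\theta)|F}\vp_\theta(1-\theta^{-1})$, the sum being over the points with $\vp_\theta\neq0$. Taking residues in $\Ro(\delta g)=0$ gives $\beta_{\vp_\theta}=0$ over $F(\theta)$. So each term is represented by an element of $F^\times$ or of $\Nrd(\beta)$, according as $\vp_\theta$ is the first vertex or a half-spin vertex. Finally $E^{\times2}\subset\Nrd(\beta)$ by Proposition \ref{prop:S}(1).

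From now on $G$ may be trialitarian.

\begin{lem}\label{lem:Deven}
Let $F$ be small or divisorial. Then $\Ker\Ro=\CR(F)$, except perhaps when $F$ is divisorial and $G$ splits over $\Fnr$.
\end{lem}
\begin{proof}
Suppose that $G$ is not trialitarian, and let $\eta=z\cup\beta$ have trivial corestriction. By \eqref{eq:crit} and Proposition \ref{prop:S}(1), we need $f\in F^\times$ with $f\cup\beta=\eta$. We may assume $\eta\neq0$.

If $F$ is small, then $E$ is split by Lemma \ref{lem:H3}, and both components of $\eta$ are the non-zero element of ${}_2H^3(F)$. Writing $\beta=(\beta_1,\beta_2)$, any $f$ outside the two proper subgroups $\beta_i^\perp$ will do.

Let $F$ be divisorial. By \eqref{eq:ram}, $E$ is split or unramified. If $\beta$ is tame, then over $\Fnr$ the group $G$ is the spinor group of a form in $I^3\Fnr=0$, which is the excluded case. So $p=2$ and $\beta$ is not tame. If $E$ is a field, write $\eta=\eta_1+\bar\eta_1$ by \eqref{eq:top}. Lemma \ref{lem:wild}(2) gives $y\in E^\times$ with $y\cup\beta=y\cup\bar\beta=\eta_1$, and we take $f=N(y)$. If $E$ is split, then $z_1\cup\beta_1=z_2\cup\beta_2$. When both $\beta_i$ are wild, Lemma \ref{lem:wild}(2) gives $f$ directly. When $\beta_1$ is tame and $\beta_2$ is wild, take $f=z_1y$, where $y\in U^1_F$ satisfies $y\cup\beta_2=(z_2/z_1)\cup\beta_2$.

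Now let $G$ be trialitarian with cubic field $L$, and suppose $\Ker\Ro\neq\CR(F)$. By the norm principle equality also fails over $L$. So $F$ is divisorial and $G$ splits over $L^{\mathrm{nr}}$. It remains to show that $L|F$ is unramified. If it is not, restriction is bijective on tame $2$-primary Brauer classes, so corestriction is injective on them. The Tits algebra in ${}_2\br L$ is tame and has trivial corestriction \cite[\S43]{KMRT}, so it is trivial. The class $\beta$ of $G_L$ is a restriction of this algebra, so $\beta=0$. By \eqref{eq:crit} equality holds over $L$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:key}]
For small and divisorial fields the theorem follows from Lemma \ref{lem:Deven} and Proposition \ref{prop:BT}(2). Let $F=K$ and $\xi\in\Ker\Ro$. By Lemma \ref{lem:patches}(1) there is a patching system such that $\xi\in\CR(F_P)$ for all $P$, and such that for each $U$ one of the following holds:
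\begin{enumerate}[label=(\roman*),nosep]
\item $\xi\in\CR(F_U)$, in which case we put $g_U=1$;
\item $G$ is split by an unramified extension of $K^h_{w_U}$, and $\xi=\delta g_U$ with $g_U\in\Gad(F_U)$.
\end{enumerate}
Let $\wp$ be a branch at $P$ along a component $U$ of the second kind. Then $G$ splits over $F_\wp^{\mathrm{nr}}$, so $G(F_\wp)/R=1$ by Proposition \ref{prop:BT}(1). As $\delta g_U=\xi\in\CR(F_\wp)$, it follows that $g_U\in R\Gad(F_\wp)$.

By Lemma \ref{lem:factor} we can write $g_U=h_Ph_U$ on all branches, with $h_P$ and $h_U$ $R$-trivial. The elements $h_P$ and $g_Uh_U^{-1}$ glue to $g\in\Gad(K)$. The class $\xi'=\xi-\delta g$ lies in $\CR$ over every patch. Membership in $\CR$ is witnessed over a finitely generated subalgebra, so $\xi'\in\CR(K_w^h)$ for all $w$ by Lemma \ref{lem:patches}(2).

Let $L|K$ be an extension of degree $1$ or $3$ over which $G$ is not trialitarian. By \eqref{eq:crit} and Proposition \ref{prop:S}(2), applied over $L$, we have $\xi'\in\CR(L)$. The norm principle gives $\xi'=[L:K]\,\xi'\in\CR(K)$. So $\xi$ lies in the image of $\delta$.
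\end{proof}

\section{Obstruction to weak approximation via the Tits class}
Let $G$ be any reductive $K$-group. Put $\Pi=\pi_1(G)$, and let $G^*$ be the group of multiplicative type with character module $\Pi$. Then $C\simeq\Pi\otimes^{\mathbf L}\gm$ and $C'\simeq G^*[1]$. Let $Z$ be the centre of $\Gsc=\prod_iR_{K_i|K}G_i$. Since $Z'=(\Gad)^*$, there is a natural map $Z'\to G^*$.

Fix $n\geq1$ killing $Z$, and put $I=\bigoplus_i\Z[\Hom_K(K_i,\ol K)]$. The classes $\tau_i$ of the $G_i$ define an element $\tau$ of $\bigoplus_iH^2(K_i,Z')$. By Shapiro's lemma it is the class of an exact sequence of finite Galois modules killed by $n$:
\[0\to Z'\to N_1\to N_0\to I/n\to0.\]
Pushing out along $Z'\to G^*$, we define the complex
\[\Ct=\big[(N_1\times G^*)/Z'\to N_0\big]\]
in degrees $-1$ and $0$. For every field $F\supset K$ there is an exact sequence
\begin{equation}\label{eq:Ct}
H^0(F,I/n)\xrightarrow{\ \tau\ }H^2(F,G^*)\to\HH^1(F,\Ct)\to H^1(F,I/n).
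\end{equation}
Dually, $\tau$ gives a map $H^1(F,Z)\to H^3(F,(I/n)')=\bigoplus_i{}_nH^3(K_i\otimes F)$, which up to sign is the family of Rost invariants. Let $\CA(F)$ be the kernel of its composite with $\HH^0(F,C)\to H^1(F,Z)$.

\begin{cor}\label{cor:ab}
If $F$ is a finite extension of $K$ or one of the fields $K_v$, then the image of the abelianization map $\ab:G(F)\to\HH^0(F,C)$ is $\CA(F)$.
\end{cor}
\begin{proof}
The sequence $\Gsc(F)\to G(F)\to\HH^0(F,C)\to H^1(F,\Gsc)$ is exact \cite[\S3]{Bo}. By functoriality for $G\to\Gad$, its last map factors through $H^1(F,Z)$. Now apply Theorem \ref{thm:key} to each $G_i$. For $F=K_v$, note that $K_v$ has the same absolute Galois group as $K_w^h$, where $w$ is the composite of $v$ with the $p$-adic valuation of its residue field.
\end{proof}

Since $\CA$ is stable under corestriction, it follows that over $K$ the norm principle holds for all rational points of all reductive groups, and not only for the $R$-trivial ones.

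\subsection{Dualities}
For a finite module $M$, cup-product puts the finite groups $H^i(K_v,M)$ and $H^{3-i}(K_v,M')$ in perfect duality. The same holds for $H^i(U,M)$ and $H_c^{4-i}(U,M')$ when $U\subset X$ is a small enough open set \cite{HSz}. By d\'evissage both statements extend to bounded complexes. The next lemma extends \cite[Lemma 3.1]{HSS} accordingly.

\begin{lem}\label{lem:PT}
Let $M$ be a bounded complex of finite Galois modules over $K$, and let $S\subset X^{(1)}$ be finite. The annihilator of $\HH^{3-i}(K,M')$ in $\prod_{v\in S}\HH^i(K_v,M)$ is the image of $\Sha^i_S(M)$.
\end{lem}
\begin{proof}
One inclusion is the reciprocity law for $H^3(K)$. Let $(\chi_v)$ be in the annihilator and put $\chi_v=0$ for $v\notin S$. For a small open set $U$ disjoint from $S$, the sequence
\[\HH^i(U,M)\to\bigoplus_{v\notin U}\HH^i(K_v,M)\to\HH^{i+1}_c(U,M)=\HH^{3-i}(U,M')^D\]
is exact. So the classes in $\HH^i(K,M)$ which come from $U$ and restrict to $\chi_v$ for all $v\notin U$ form a finite non-empty set $B_U$. If $V\subset U$, a class on $V$ which vanishes over $K_v$ for all $v\in U\setminus V$ extends to $U$ by excision, so $B_V\subset B_U$. Hence the $B_U$ have a common element, which lies in $\Sha_S^i(M)$.
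\end{proof}

The map $H^2(K,(I/n)')\to\prod_{v\in S}H^2(K_v,(I/n)')$ is onto, since these groups are generated by symbols. By the lemma, $\Sha^1_\omega(I/n)=\Sha^1(I/n)$. So for $b\in\Sha^1_\omega(\Ct)$, every localization $b_v$ comes from some $\chi_v\in H^2(K_v,G^*)$ in \eqref{eq:Ct}.

By Tian's local duality \cite[Proposition 1.4]{Ti}, $H^2(K_v,G^*)=\HH^1(K_v,C')$ is the group of characters of finite order of $\HH^0(K_v,C)$, and $\HH^0(K_v,C)/m$ is finite for all $m\geq 1$. By local duality for $I/n$, the subgroup $\CA(K_v)$ has finite index, and its annihilator is $\tau H^0(K_v,I/n)$. In view of Corollary \ref{cor:ab}, the formula $\langle g_v,b_v\rangle=\ab(g_v)\cup\chi_v$ defines a character of $G(K_v)$ independent of the choice of $\chi_v$, and
\begin{equation}\label{eq:nondeg}
\langle G(K_v),b_v\rangle=0\iff b_v=0.
\end{equation}
Summing over $v$ gives the maps in the following theorem.

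\subsection{The defect of weak approximation}

\begin{thm}\label{thm:main}
Let $G$ be a connected reductive group over $K$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Let $S\subset X^{(1)}$ be finite, and let $\ol{G(K)}_S$ be the closure of $G(K)$ in $\prod_{v\in S}G(K_v)$. The following sequence is exact:
\[1\to\ol{G(K)}_S\to\prod_{v\in S}G(K_v)\to\Sha^1_S(\Ct)^D\to\Sha^1(\Ct)^D\to1.\]
\item The following sequence is exact:
\[1\to\ol{G(K)}\to\prod_{v\in X^{(1)}}G(K_v)\to\Sha^1_\omega(\Ct)^D\to\Sha^1(\Ct)^D\to1.\]
\end{enumerate}
\end{thm}

\begin{eg}
Suppose that each $\tau_i$ vanishes in $H^2(K_i,G^*)$. For $n$ sufficiently divisible we then have $\Ct\simeq C'\oplus I/n$. Since $\Sha^1_\omega(I/n)=\Sha^1(I/n)$, the theorem and the global duality of \cite{Ti} give the sequence \eqref{eq:Tian}. This applies whenever $\Gsc$ has a quasi-trivial maximal torus, for then all torsors induced from the centre are trivial and $\tau=0$.
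\end{eg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a multiple $m$ of $n$, let $M_m\subset\Ct$ be the complex of finite modules obtained on replacing $G^*$ by ${}_mG^*$. The quotient of $G^*(\ol K)$ by its torsion is uniquely divisible, so $\HH^1(F,\Ct)=\varinjlim\HH^1(F,M_m)$ and $H^2(F,G^*)=\varinjlim H^2(F,{}_mG^*)$. We have $({}_mG^*)'=\Pi\otimes\mu_m$ and an exact sequence
\begin{equation}\label{eq:Mm}
\HH^2(F,M_m')\to H^1(F,\Pi\otimes\mu_m)\to H^3(F,(I/n)'),
\end{equation}
whose last map factors through $H^1(F,Z)$. The projection $\Pi\to\Pi/m$ induces $\partial_m:\HH^0(F,C)\to H^1(F,\Pi\otimes\mu_m)$. This map is compatible with the maps to $H^1(F,Z)$, and adjoint up to sign to $H^2(F,{}_mG^*)\to H^2(F,G^*)$. In particular the characters $\langle-,b_v\rangle$ are locally constant, as they factor through the evaluation of a torsor under a finite group.

\emph{The pairing vanishes on $G(K)$.} Lift $b\in\Sha^1_\omega(\Ct)$ to $b_m\in\HH^1(K,M_m)$. For $g\in G(K)$, lift $\partial_m\ab(g)$ to $a\in\HH^2(K,M_m')$ by \eqref{eq:Mm}. Each localization of $b_m$ comes from $H^2(K_v,{}_mG^*)$. So the local invariants of $a\cup b_m\in H^3(K)$ are the $\langle g,b_v\rangle$, up to a common sign, and their sum is zero.

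\emph{The kernel is the closure.} By Lemma \ref{lem:approx}, $\ol{G(K)}_S$ contains $\prod_{v\in S}RG(K_v)$. By Proposition \ref{prop:BT}(1), $RG(K_v)$ contains the image of $\Gsc(K_v)$, which is the kernel of $\ab$. So $G(K_v)/R$ is a quotient of $\CA(K_v)$ of finite exponent, hence a finite abelian group. Let $\chi$ be a character of the finite abelian group $\prod_{v\in S}G(K_v)/\ol{G(K)}_S$. We must show that it comes from $\Sha^1_S(\Ct)$.

View $\chi$ as a character of $\prod_{v\in S}\CA(K_v)$, and extend it to $\prod_{v\in S}\HH^0(K_v,C)$. The extension has finite order, so it is given by classes $\chi_v\in H^2(K_v,{}_mG^*)$, where we may assume that $m$ kills the torsion of $\Pi$. By Corollary \ref{cor:ab} for the field $K$, it vanishes on $\CA(K)$.

The obstruction to lifting a class along $\partial_m$ lies in $H^1(K,m\Pi\otimes\gm)$, a group of finite exponent $e$. Hence the image of $H^1(K,\Pi\otimes\mu_{me})$ in $H^1(K,\Pi\otimes\mu_m)$ lies in the image of $\partial_m$. By \eqref{eq:Mm}, the image of $\HH^2(K,M'_{me})$ lies in $\partial_m\CA(K)$. So the image of $(\chi_v)$ in $\prod_{v\in S}\HH^1(K_v,M_{me})$ annihilates $\HH^2(K,M_{me}')$. By Lemma \ref{lem:PT} it comes from $\Sha^1_S(M_{me})$, and thus $\chi$ comes from $\Sha^1_S(\Ct)$. This proves exactness at the product in (1). Letting $S$ vary proves it in (2).

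\emph{The image.} In both cases the map from the product factors continuously through a product of the finite groups $G(K_v)/R$. Its image is therefore closed. By \eqref{eq:nondeg} the annihilator of this image is $\Sha^1(\Ct)$, and Pontryagin duality gives the rest of the two sequences.
\end{proof}

We end by showing that $\Ct$ cannot be replaced by $C'$. The example is modelled on Merkurjev's adjoint groups of type ${}^2D_3$ which are not $R$-trivial \cite{Me2}. Adjoint groups without weak approximation were constructed by Biswas \cite{Bi}.

\begin{eg}\label{eg:counter}
Let $K=k(t)$ and $E=k(\sqrt t)$. Let $Q$ be the quaternion division algebra over $k$, and let $i$ be a non-zero pure quaternion, with $i^2=u$. Let $G$ be the adjoint group of the hermitian form $\langle1,-\sqrt t\,i\rangle$ over $Q\otimes_kE$. The Tits algebra of its middle vertex is the discriminant algebra, of class $(t,-tu)=(t,u)$ \cite[\S10]{KMRT}. If $g\in G(K)$ has multiplier $f$, then \eqref{eq:GM} and \eqref{eq:unitary} give
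\[f\cup(t,u)=\cores_{E|K}(z\cup[Q])\]
for some $z\in E^\times$. At a closed point $v\neq0,\infty$, the left side vanishes if $v$ splits in $E$, and the right side vanishes if it does not. By reciprocity, $f\cup(t,u)$ has the same invariant at $0$ and at $\infty$.

Over the henselization at $0$ every scalar is a multiplier, by Lemma \ref{lem:universal}. Choose $g_0\in G(K_0)$ with multiplier $f\in k^\times$ such that $(f,u)\neq0$. Then $(g_0,1)\in G(K_0)\times G(K_\infty)$ is not in the closure of $G(K)$. On the other hand, $C'$ depends only on the quasi-split inner form of $G$, which is rational. So $\Sha^1_\omega(C')=\Sha^1(C')$, and \eqref{eq:Tian} is not exact for $G$.
\end{eg}

\end{document}
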